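\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Od}{\mathrm{O}_{\infty}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\Sa}{\mathcal{S}_{\alpha}}
\newcommand{\fc}{\mathfrak{c}}

\title{\bf Asymptotics of non-local Riemann--Hilbert problems\\ on welded cylinders through a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

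\begin{abstract}
Koz{\l}owski and Gaw\k{e}dzki determined the large-$w$ behaviour of the conformal map of a cylinder welded from a strip by a diffeomorphism made of two bumps at distance $2w$. From it they deduced the long-time form of the counting statistics of energy transfers in nonequilibrium conformal field theory. We give a short, self-contained proof of their theorem. Once the strip is straightened, the non-local Riemann--Hilbert problem becomes a first-order linear equation on a fixed cylinder. This equation is solved by a geometric series which converges in exponentially weighted $L^2$ spaces. The series yields existence, uniqueness and the differentiable control on the remainders, with an explicit exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of Koz{\l}owski and Gaw\k{e}dzki \cite[Theorem 1.3]{KG}. That result concerns the cylinder obtained by gluing the two edges of a strip along a diffeomorphism of the line. It says that, when the diffeomorphism differs from a translation only in two distant regions, these regions contribute independently to the uniformising map, up to exponentially small errors. The question comes from conformal field theory (CFT). The map enters an exact formula \cite{GK} for the statistics of energy transfers, and its asymptotics confirm the long-time behaviour predicted by Bernard and Doyon \cite{BD}.

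\subsection{Conformal maps on cylinders welded with two distant bumps}

Fix $\alpha>0$ and let $\Sa=\{z\in\mathbb{C}: -\alpha<\Im z<0\}$. Call a smooth map $g:\R\to\R$ \emph{admissible} if $g'>0$ and there are reals $\varkappa^{\pm}$ such that $g(x)=x+\varkappa^{\pm}$ for $\pm x$ large. To such a map we attach the constants
\begin{equation}\label{constants}
\tg_{\pm}=\frac{-\ii\alpha}{\varkappa^{\pm}-\ii\alpha}
\qquad\text{and}\qquad
\eta[g]=\inf_{x\in\R}\ \frac{2\pi\alpha\,\min\{1,g'(x)\}}{\alpha^2+(g(x)-x)^2}\;>\;0 .
\end{equation}

\begin{defin}\label{RHP}
The non-local Riemann--Hilbert problem for an admissible $g$ asks for a function $\Omega$, holomorphic on $\Sa$ and smooth\footnote{It is equivalent to ask for a continuous extension to $\overline{\Sa}$ with smooth boundary values. Indeed, near a boundary point, subtract the Poisson integral of a smooth cut-off of the boundary values and apply Schwarz reflection to the harmonic function that remains.} on $\overline{\Sa}$, such that
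\begin{itemize}
\item $\Omega(g(x)-\ii\alpha)=\Omega(x)-\ii\alpha$ for $x\in\R$;
\item $\Omega(z)=\tg_{\pm}z+C_{\pm}+\OO\big(\ee^{\mp\frac{2\pi}{\alpha}\tg_{\pm}z}\big)$ as $\Re z\to\pm\infty$, up to the boundary, where $C_+=0$ and $C_-$ is some constant.
\end{itemize}
\end{defin}

Let $\varkappa\in\R$ and $M_L,M_R>0$, and take two admissible maps $g_L$, $g_R$ with
\[
g_L(x)=\begin{cases} x, & x\le -M_L,\\ x+\varkappa, & x\ge M_L,\end{cases}
\qquad\qquad
g_R(x)=\begin{cases} x+\varkappa, & x\le -M_R,\\ x, & x\ge M_R.\end{cases}
\]
For $w>w_0=\max\{M_L,M_R\}$ they combine into the admissible map
\begin{equation}\label{gw}
g_w(x)=\begin{cases} g_L(x+w)-w, & x\le w-M_R,\\ g_R(x-w)+w, & x\ge M_L-w.\end{cases}
\end{equation}
Both expressions equal $x+\varkappa$ where they overlap. The constant $\eta[g_w]=\min\{\eta[g_L],\eta[g_R]\}$ does not depend on $w$, and we denote it by $\eta_0$.

We write $\chi$, $\id+\chi^{(L)}$ and $\id+\chi^{(R)}$ for the solutions attached to $g_w$, $g_L$ and $g_R$, and $C_{\chi}$, $C_{\chi^{(L)}}$, $C_{\chi^{(R)}}$ for their constants $C_-$. Put $\tg=-\ii\alpha/(\varkappa-\ii\alpha)$ and $\gamma=\tg-1$. In terms of $\chi^{(L/R)}$, Definition \ref{RHP} becomes the left and right problems of \cite{KG}. Their jump condition is
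\[
\chi^{(L/R)}\big(g_{L/R}(x)-\ii\alpha\big)=\chi^{(L/R)}(x)+x-g_{L/R}(x),
\]
and their behaviour at infinity is
\[
\chi^{(L)}(z)=\begin{cases} C_{\chi^{(L)}}+\OO\big(\ee^{\frac{2\pi}{\alpha}z}\big)\\ \gamma z+\OO\big(\ee^{-\frac{2\pi}{\alpha}\tg z}\big)\end{cases}
\qquad
\chi^{(R)}(z)=\begin{cases} \gamma z+C_{\chi^{(R)}}+\OO\big(\ee^{\frac{2\pi}{\alpha}\tg z}\big), & \Re z\to-\infty,\\ \OO\big(\ee^{-\frac{2\pi}{\alpha}z}\big), & \Re z\to+\infty.\end{cases}
\]
Finally, the segment $\Gamma_0=[0\,;\varkappa-\ii\alpha]$ cuts $\overline{\Sa}$ into a left part $\mathcal{D}_L$ and a right part $\mathcal{D}_R$, both taken closed.

\begin{theorem}\label{main}
The problems for $\chi^{(L)}$, $\chi^{(R)}$ and $\chi$ are uniquely solvable. Let $\fc=2\gamma w-C_{\chi^{(R)}}$ and write
\begin{equation}\label{patch}
\chi(z)=\begin{cases}
z+\chi^{(L)}(z+w)-\fc+\delta\chi^{(L)}(z), & z\in\mathcal{D}_L,\\[1mm]
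z+\chi^{(R)}(z-w)+\delta\chi^{(R)}(z), & z\in\mathcal{D}_R.
\end{cases}
\end{equation}
The remainders are holomorphic in the interior of their domains. There is a constant $\delta\fc=\delta\fc(w)$ such that, for every $0<\eta<\eta_0$,
\begin{equation}\label{estimates}
\delta\chi^{(L)}(z)=\delta\fc+\OO\big(\ee^{-\eta w+\eta z}\big),\qquad
\delta\chi^{(R)}(z)=\OO\big(\ee^{-\eta w-\eta z}\big),\qquad
\delta\fc=\OO\big(\ee^{-\eta w}\big).
\end{equation}
These estimates are uniform in $w>w_0$ and in $z\in\mathcal{D}_L$, resp.\ $z\in\mathcal{D}_R$, boundary included. They remain valid after any number of differentiations in $z$ and in $w$.
\end{theorem}

This is \cite[Theorem 1.3]{KG}, where the decomposition is given as a figure and the exponents are unspecified positive constants. The original proof, which is the only earlier one known to us, turns the problem into an integral equation on the line. The operator in that equation is not compact. Its inversion, uniformly in $w$, uses Wiener--Hopf factorisations, the steepest descent analysis of a $2\times2$ matrix Riemann--Hilbert problem, and the Fredholm determinant of a $4\times4$ block operator.

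We work on the strip instead of its boundary. There $w$ enters only through a coefficient whose supremum norm is less than one, so uniformity in $w$ is automatic. The proof uses Plancherel's theorem, the Sobolev embedding and elementary complex analysis. It uses no result of \cite{KG}, and no uniformisation, welding or Fredholm theorem.

The ingredients have a long history. Conformal gluing is a classical approach to boundary value problems with a shift, see \cite{ZL}. Reducing a welding to a Beltrami equation and solving the latter by a Neumann series are standard in quasiconformal theory \cite{Ah,AB,Ve}. A parametrisation of annuli similar to our \eqref{Phi} appears in \cite{HT}. Extracting decay from exponential weights is the idea of Combes and Thomas \cite{CT}, and such weights are the usual setting for elliptic operators on cylinders \cite{LM}. Weighted contraction properties of Beurling-type transforms, akin to the one used below, are found in \cite{He}. Jump problems on surfaces with long necks have also been solved by a different iteration, based on the Cauchy kernels of the limiting components \cite{GKN,HN}. Our contribution is to combine these ideas so that a single estimate, Proposition \ref{key}, gives all of Theorem \ref{main}.

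\subsection{Counting statistics of energy transfers}

We recall the setting of the application from \cite{GK}, as summarised in \cite[Section 1.2]{KG}. In infinite volume, the generating function of the energy transferred during a time $t$ is a product of two factors. Each has the form $\Psi_t(\lambda)$ with
\begin{equation}\label{Psi}
\ln\Psi_t(\lambda)=\phi(t)-\frac{\ii c}{24\pi}\int_0^{\lambda/\Delta\beta}\!\dd s\int_{\R}\dd x\;\xi_t(x)\Big\{\mathcal{S}[\chi_{s,t}](x)-\frac{2\pi^2}{\alpha^2}\,\chi_{s,t}'(x)^2\Big\}.
\end{equation}
Here $c$ is the central charge, $\Delta\beta$ is the difference of the inverse temperatures, $\phi$ is bounded and $\mathcal{S}$ is the Schwarzian derivative. For $s$ bounded and $t$ large, and up to a translation of the line, the remaining data are as follows, with constants $\ell>0$ and $\varkappa_0\in\R$.
\begin{itemize}
\item $\chi_{s,t}$ is the function $\chi$ above, with $2w=\ell t+\OO(1)$ and $\varkappa=\varkappa_0s$. The maps $g_{L/R}$ are independent of $t$ and smooth in $s$, and $M_{L/R}$ stay bounded.
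\item $\xi_t$ is bounded uniformly in $t$. It equals $-\varkappa_0\mathbf{1}_{[-w;w]}$ outside two intervals of bounded length around $\pm w$.
\end{itemize}
We then recover \cite[Theorem 1.4]{KG} in the following form.

\begin{cor}\label{LD}
As $t\to+\infty$, uniformly for $\lambda$ in compact subsets of $\R$,
\[
\ln\Psi_t(\lambda)=-\frac{c\pi}{12\alpha}\cdot\frac{\varkappa_0\,\ell\,\lambda}{\varkappa_0\lambda-\ii\alpha\Delta\beta}\;t+\OO(1).
\]
\end{cor}

\subsection{Outline of the paper}

Section \ref{sec2} rewrites the Riemann--Hilbert problem as a differential equation, inverts the operator involved and deduces unique solvability. Section \ref{sec3} completes the proof of Theorem \ref{main}. Section \ref{sec4}, which is not needed for the theorem, proves Corollary \ref{LD}.

\subsection{Notations}

\begin{itemize}
\item $\mathcal{C}=\R\times[0;1]$ has coordinates $(x,y)$. Subscripts $x,y$ denote partial derivatives. A function $u$ on $\mathcal{C}$ is \emph{periodic} if $u(x,1)=u(x,0)$. Its derivatives need not match at $y=0$ and $y=1$.
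\item $f=\Od(\omega)$ means that $f$ is smooth and that $f$ and each of its partial derivatives is bounded by a constant times $|\omega|$. The constant may depend on the derivative. Unless $w$ is declared fixed, it counts as one of the variables, so the constants do not depend on it.
\item Given $\eta>0$, we set $\mathcal{L}_{\pm}=\ee^{\pm\eta x}L^2(\mathcal{C})$, with norm $\|f\|_{\pm}=\|\ee^{\mp\eta x}f\|_{L^2}$, and $\mathcal{H}_{\pm}=\ee^{\pm\eta x}H^1(\R\times\R/\Z)$. A smooth function $u$ on $\mathcal{C}$ lies in $\mathcal{H}_{\pm}$ exactly when it is periodic and $u,u_x,u_y\in\mathcal{L}_{\pm}$.
\end{itemize}

\section{Non-local Riemann--Hilbert problems on a fixed cylinder}\label{sec2}

In this section $g$ is an admissible map and $0<\eta<\eta[g]$. In Subsections \ref{sub21} and \ref{sub22}, $g$ may also be the whole family $g_w$, $w>w_0$. In either case $g-\id=\Od(1)$ and $g'$ is bounded below by a positive constant.

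\subsection{Straightening of the welding}\label{sub21}

Join each point $x$ to its partner $g(x)-\ii\alpha$ by a segment:
\begin{equation}\label{Phi}
\Phi(x,y)=x+y\,\big(g(x)-x-\ii\alpha\big),\qquad (x,y)\in\mathcal{C}.
\end{equation}
We have $\Im\Phi=-\alpha y$ and $\Phi_x=1-y+yg'(x)\ge\min\{1,g'(x)\}$. Hence $\Phi$ is a diffeomorphism from $\mathcal{C}$ onto $\overline{\Sa}$. By implicit differentiation, its inverse satisfies
\begin{equation}\label{inverse}
y=-\Im z/\alpha,\qquad x=\Re z+\Od(1).
\end{equation}
Introduce the operator
\begin{equation}\label{D}
D=\partial_y-b\,\partial_x,\qquad\text{where}\qquad b=\frac{\Phi_y}{\Phi_x}=\frac{g(x)-x-\ii\alpha}{1-y+yg'(x)}=\Od(1).
\end{equation}
Since $\Phi_x$ is real, the chain rule gives $D(F\circ\Phi)=2\ii\alpha\,(\partial_{\bar z}F)\circ\Phi$. Thus a smooth function $\Omega$ on $\overline{\Sa}$ is holomorphic in $\Sa$ and satisfies the jump condition if and only if $U=\Omega\circ\Phi$ satisfies
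\begin{equation}\label{PDE}
DU=0,\qquad U(x,1)=U(x,0)-\ii\alpha .
\end{equation}
The shift has disappeared from the boundary condition.

\subsection{Invertibility of the operator $D$}\label{sub22}

\begin{prop}\label{key}
Choose a sign $\pm$. Let $f=\Od(1)$ be a function on $\mathcal{C}$ which vanishes for $\pm(x-x_0)<0$, where $x_0$ may depend continuously on $w$. Then $Du=f$ has exactly one solution $u\in\mathcal{H}_{\pm}$. This solution is smooth and periodic, and
\begin{equation}\label{decay}
u=\Od\big(\ee^{\pm\eta(x-x_0)}\big).
\end{equation}
\end{prop}

\begin{proof}
Split the operator as
\[
D=D_0-\mu\,\frac{\pi}{\eta}\,\partial_x,\qquad\text{with}\qquad D_0=\partial_y+\ii\,\frac{\pi}{\eta}\,\partial_x\qquad\text{and}\qquad \mu=\ii+\frac{\eta}{\pi}\,b .
\]

\medskip\noindent$\bullet$ \emph{The coefficient.} One has
\[
|\mu|^2=1-\frac{\eta|b|^2}{\pi^2}\Big(2\pi\,\Im\frac1b-\eta\Big),
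\qquad
2\pi\,\Im\frac1b=\frac{2\pi\alpha\,\Phi_x}{\alpha^2+(g(x)-x)^2}\ge\eta[g]>\eta .
\]
Also $|b|\ge\alpha/\sup\Phi_x$. Hence $|\mu|\le q$ for some $q\in(0,1)$ independent of $w$.

\medskip\noindent$\bullet$ \emph{The series.} Expand in the modes $\ee^{(\pm\eta+\ii\xi)x+2\pi\ii ny}$, with $\xi\in\R$ and $n\in\Z$. By Plancherel's theorem this identifies $\mathcal{L}_{\pm}$ with $L^2(\R\times\Z)$. The operators $D_0$ and $\frac{\pi}{\eta}\partial_x$ become the multiplications by
\[
\ii\pi\Big(2n\pm1+\frac{\ii\xi}{\eta}\Big)\qquad\text{and}\qquad\pi\Big(\pm1+\frac{\ii\xi}{\eta}\Big).
\]
Since $|2n\pm1|\ge1$, the modulus of the first symbol is comparable to $1+|n|+|\xi|$ and is at least that of the second. Therefore $D_0:\mathcal{H}_{\pm}\to\mathcal{L}_{\pm}$ is an isomorphism, and $B=\frac{\pi}{\eta}\partial_xD_0^{-1}$ has norm at most $1$ on $\mathcal{L}_{\pm}$. It follows that $D=(1-\mu B)D_0$ is an isomorphism as well. As $f\in\mathcal{L}_{\pm}$, the unique solution is
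\begin{equation}\label{series}
u=D_0^{-1}\sum_{m\ge0}(\mu B)^mf .
\end{equation}

\medskip\noindent$\bullet$ \emph{The derivatives.} Let $\partial$ be a product of $k\ge0$ derivatives in $x$ or $w$. The function $\partial f$ is bounded and vanishes for $\pm(x-x_0)<0$, so $\|\partial f\|_{\pm}\le C_k\,\ee^{\mp\eta x_0}$. By Taylor's formula, $\partial f$ and $\partial\mu$ depend smoothly on $w$ in $\mathcal{L}_{\pm}$ and in $L^\infty$, respectively. Moreover, $\partial$ commutes with $B$ and with $D_0^{-1}$.

By the Leibniz rule, $\partial[(\mu B)^mf]$ is a sum of $(m+1)^k$ terms, in each of which at most $k$ of the factors $\mu$ are differentiated. Its norm is thus at most $C_k(m+1)^kq^{m-k}\ee^{\mp\eta x_0}$, which is summable in $m$. So \eqref{series} may be differentiated term by term, and
\[
\|\partial u\|_{\pm}\le C_k\,\ee^{\mp\eta x_0}.
\]
On $0<y<1$, the equation $u_y=bu_x+f$ trades a derivative in $y$ for one in $x$. By induction on the number of $y$-derivatives, a bound of the same form holds for every derivative of $u$ in $(x,y,w)$. The Sobolev embedding on the squares $[x;x+1]\times[0;1]$ now gives smoothness up to $y=0,1$, together with \eqref{decay}. Finally, $u$ is periodic because it lies in $\mathcal{H}_{\pm}$.
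\end{proof}

\subsection{Behaviour at infinity and unique solvability}

In this subsection $g$ is fixed. Set
\[
\rho_{\pm}=\frac{2\pi}{\alpha}\,\Re\,\tg_{\pm}=\frac{2\pi\alpha}{\alpha^2+(\varkappa^{\pm})^2}.
\]
Letting $x\to\pm\infty$ in \eqref{constants} shows that $\rho_{\pm}\ge\eta[g]>\eta$. For $\pm x$ large we have
\begin{equation}\label{ends}
\tg_{\pm}\Phi=\tg_{\pm}x-\ii\alpha y,\qquad
\zeta_{\pm}:=\ee^{\mp\frac{2\pi}{\alpha}\tg_{\pm}\Phi}=\ee^{\mp\frac{2\pi}{\alpha}\tg_{\pm}x\,\pm\,2\pi\ii y},\qquad
|\zeta_{\pm}|=\ee^{-\rho_{\pm}|x|}.
\end{equation}

\begin{lemma}\label{infinity}
Let $u$ be smooth and periodic, with $u=\OO(\ee^{\eta|x|})$ and $Du$ compactly supported. Then there are constants $u_{\pm}$ such that $u=u_{\pm}+\Od(\ee^{-\rho_{\pm}|x|})$ as $x\to\pm\infty$. If $Du=0$ everywhere, then $u$ is constant.
\end{lemma}

\begin{proof}
For $M$ large, $\zeta_{\pm}$ maps $\{\pm x>M\}\times\R/\Z$ diffeomorphically onto a punctured disc. As a function of $\zeta_{\pm}$, $u$ is continuous there, and holomorphic off the smooth curve $y=0$. By Morera's theorem it is holomorphic on the whole punctured disc. It is $\OO(|\zeta_{\pm}|^{-\eta/\rho_{\pm}})$ with $\eta/\rho_{\pm}<1$, so the singularity at $0$ is removable. Thus $u=u_{\pm}+\zeta_{\pm}h_{\pm}(\zeta_{\pm})$ with $h_{\pm}$ holomorphic near $0$, which gives the first claim.

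In particular $u-u_+\in\mathcal{H}_-$. If $Du=0$, the uniqueness in Proposition \ref{key} forces $u=u_+$.
\end{proof}

\begin{prop}\label{solv}
The problem of Definition \ref{RHP} has a unique solution $\Omega$. The function $U=\Omega\circ\Phi$ satisfies
\begin{equation}\label{Uasym}
U=\tg_{\pm}x-\ii\alpha y+C_{\pm}+\Od\big(\ee^{-\rho_{\pm}|x|}\big)\qquad\text{as }x\to\pm\infty .
\end{equation}
In particular $U_x=\Od(1)$ on $\mathcal{C}$.
\end{prop}

\begin{proof}
Choose a smooth function $p$ with $p(x)=\tg_{\pm}x$ for $\pm x$ large, and let $U_0=p(x)-\ii\alpha y$. By \eqref{ends}, $U_0=\tg_{\pm}\Phi$ for $\pm x$ large, so $DU_0$ has compact support. Proposition \ref{key}, with the lower sign, provides a smooth periodic $u=\OO(\ee^{-\eta x})$ with $Du=-DU_0$. Lemma \ref{infinity} applies to $u$, and $u_+=0$. Hence $U=U_0+u$ satisfies \eqref{PDE} and \eqref{Uasym}, with $C_{\pm}=u_{\pm}$. By \eqref{ends}, $\Omega=U\circ\Phi^{-1}$ solves the problem.

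The difference of two solutions, composed with $\Phi$, is a bounded periodic solution of $Du=0$ which tends to $0$ at $+\infty$. It vanishes by Lemma \ref{infinity}.
\end{proof}

\section{Large-$w$ behaviour of the global problem}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Unique solvability is Proposition \ref{solv}, applied to $g_L$, $g_R$ and $g_w$. The remainders defined by \eqref{patch} are differences of holomorphic functions, and the two expressions fit together smoothly across $\Gamma_0$ because both equal $\chi$. It remains to prove \eqref{estimates}.

Let $\Phi,b,D,U$ refer to $g_w$. Let $b_{L/R}$ and $U_{L/R}$ be the corresponding objects for $g_{L/R}$, which do not depend on $w$. Define on $\mathcal{C}$
\[
V_L(x,y)=U_L(x+w,y)-w-\fc,\qquad V_R(x,y)=U_R(x-w,y)+w,
\]
and
\[
d_L=U-V_L-\delta\fc,\qquad d_R=U-V_R,\qquad\text{where}\qquad\delta\fc=C_{\chi}-C_{\chi^{(L)}}+\fc .
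\]
Since $g_w(0)=\varkappa$, the map $\Phi$ sends $\{x=0\}$ onto $\Gamma_0$, $\{x\le0\}$ onto $\mathcal{D}_L$ and $\{x\ge0\}$ onto $\mathcal{D}_R$. By \eqref{gw}, $V_L$ and $V_R$ are the pull-backs of the leading terms in \eqref{patch} on these half-strips. Thus
\begin{equation}\label{link}
\delta\chi^{(L)}-\delta\fc=d_L\circ\Phi^{-1}\quad\text{on }\mathcal{D}_L,\qquad
\delta\chi^{(R)}=d_R\circ\Phi^{-1}\quad\text{on }\mathcal{D}_R .
\end{equation}

Each of $U$, $V_L$, $V_R$ changes by $-\ii\alpha$ between $y=0$ and $y=1$, so $d_L$ and $d_R$ are periodic. For fixed $w$, \eqref{Uasym} shows that $d_L=\Od(\ee^{2\pi x/\alpha})$ as $x\to-\infty$, by the choice of $\delta\fc$. It also shows that $d_L$ grows at most linearly, with bounded gradient, as $x\to+\infty$. Since $\eta<2\pi/\alpha$, we get $d_L\in\mathcal{H}_+$. In the same way $d_R\in\mathcal{H}_-$.

The equations \eqref{PDE} for $U$, $U_L$ and $U_R$ give
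\begin{align*}
Dd_L&=\big(b(x,y)-b_L(x+w,y)\big)\,(\partial_xU_L)(x+w,y),\\
Dd_R&=\big(b(x,y)-b_R(x-w,y)\big)\,(\partial_xU_R)(x-w,y).
\end{align*}
Both right-hand sides are $\Od(1)$ in $(x,y,w)$, by \eqref{D} and Proposition \ref{solv}. By \eqref{gw}, the first vanishes for $x<w-M_R$ and the second for $x>M_L-w$. Proposition \ref{key} therefore yields
\begin{equation}\label{dLR}
d_L=\Od\big(\ee^{-\eta w+\eta x}\big),\qquad d_R=\Od\big(\ee^{-\eta w-\eta x}\big).
\end{equation}
Together with \eqref{link} and \eqref{inverse}, this proves the first two estimates in \eqref{estimates}, with all their derivatives.

For the third, evaluate $\delta\fc=d_R-d_L+V_R-V_L$ at $(x,y)=(0,0)$. By \eqref{dLR}, the first two terms are $\Od(\ee^{-\eta w})$. By \eqref{Uasym} for $g_R$ and $g_L$,
\[
(V_R-V_L)(0,0)=\chi^{(R)}(-w)-\chi^{(L)}(w)+\fc=\big(C_{\chi^{(R)}}-2\gamma w+\fc\big)+\Od\big(\ee^{-\eta w}\big).
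\]
The bracket vanishes by the definition of $\fc$. Hence $\delta\fc=\Od(\ee^{-\eta w})$.
\end{proof}

\section{Long-time behaviour of the generating function}\label{sec4}

\begin{proof}[Proof of Corollary \ref{LD}]
The constants in the estimates above come from the series \eqref{series} and from Cauchy's inequalities in Lemma \ref{infinity}. They depend only on $\alpha$ and $\eta$, on lower bounds for $\eta_0-\eta$ and $g'_{L/R}$, and on upper bounds for $M_{L/R}$ and for finitely many derivatives of $g_{L/R}-\id$. They are therefore uniform for $s$ in a compact set. We write $\chi=\chi_{s,t}$ and keep the notations of Section \ref{sec3}.

\medskip\noindent$\bullet$ \emph{The Schwarzian term.} We solve for the logarithm of $U_x$, a device taken from \cite[Chapter V]{Ah}. We have $b_x=f_L+f_R$, where $f_L$ and $f_R$ are $\Od(1)$ and supported in $|x+w|\le M_L$ and $|x-w|\le M_R$. The two signs in Proposition \ref{key} give periodic solutions $\sigma_L^{\pm}=\Od(\ee^{\pm\eta(x+w)})$ of $D\sigma_L^{\pm}=f_L$. By Lemma \ref{infinity}, they are bounded and differ by a constant. So their $x$-derivatives of positive order coincide and are $\OO(\ee^{-\eta|x+w|})$. Treating $f_R$ likewise and adding, we obtain a bounded periodic $\sigma$ with
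\[
D\sigma=b_x,\qquad|\sigma_x|+|\sigma_{xx}|\le C\big(\ee^{-\eta|x+w|}+\ee^{-\eta|x-w|}\big).
\]
Differentiating \eqref{PDE} shows that $U_x$ is periodic and that $DU_x=b_xU_x$. Hence $D(U_x\ee^{-\sigma})=0$, and $U_x\ee^{-\sigma}$ is constant by Lemma \ref{infinity}. The constant is non-zero because $U_x\to1$ at infinity. Thus $\chi'(x)=U_x(x,0)$ never vanishes, and
\[
\mathcal{S}[\chi](x)=\big(\sigma_{xx}-\tfrac12\sigma_x^2\big)(x,0)
\]
has an $L^1(\R)$ norm bounded uniformly in $w$. This term contributes $\OO(1)$ to \eqref{Psi}.

\medskip\noindent$\bullet$ \emph{The leading term.} By Theorem \ref{main} and \eqref{Uasym}, $\chi'$ is uniformly bounded on $\R$, and $\chi'(x)=\tg+\OO(\ee^{-\eta(w-|x|)})$ for $|x|\le w$. The $x$-integral in \eqref{Psi} therefore equals
\[
\frac{2\pi^2}{\alpha^2}\,\varkappa_0\,\tg^{\,2}\,\ell t+\OO(1)=-\frac{2\pi^2\varkappa_0\,\ell t}{(\varkappa_0s-\ii\alpha)^2}+\OO(1).
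\]
The claim follows from
\[
\int_0^{\lambda/\Delta\beta}\frac{\varkappa_0\,\dd s}{(\varkappa_0s-\ii\alpha)^2}=\frac{\ii}{\alpha}\cdot\frac{\varkappa_0\lambda}{\varkappa_0\lambda-\ii\alpha\Delta\beta}\,.\qedhere
\]
\end{proof}

\section{Conclusion}

We have derived the theorem of Koz{\l}owski and Gaw\k{e}dzki from two inequalities: $|\mu|\le q<1$, which expresses the ellipticity of the straightened problem, and $|2n\pm1|\ge1$, which allows an exponential weight at no cost in the norm of $B$. The remainder estimates then hold because two welding maps that agree on a half-line give rise to the same differential operator there. The exponent $\eta_0$ is explicit, but we do not claim that it is optimal.

\end{document}
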